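\documentclass[12pt]{article}

\usepackage[a4paper,hmargin=0.9in,vmargin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tp}{\mathsf{T}}

\title{A Locking Barrier for Fixed-Stencil Schemes on Non-Aligned Grids for Anisotropic Diffusion with Sharp Pollution Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines how far a linear scheme with a fixed stencil can suppress numerical diffusion across closed magnetic field lines. We first prove a barrier theorem. Every consistent scheme on a periodic mesh locks for some smooth field, unless it has spurious null modes with the period of the mesh for every field direction. No symmetry, positivity or bound on the order is assumed. We then analyze the symmetric scheme of G\"unter, Yu, Kr\"uger and Lackner, whose error is independent of the anisotropy ratio $1/\varepsilon$ in standard benchmarks. For uniformly smooth solutions its error is $O(h^2+\min\{1,h^4/\varepsilon\})$, and the second term is attained whenever an explicit circulation around the field lines is nonzero. A mirror symmetry compatible with the grid reduces this term to $O(h^M/\varepsilon)$ for every $M$. The results extend to staggered schemes of every even order. Finally, a macroelement scheme shows that the exception in the barrier theorem cannot be removed.
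\end{abstract}

\section{Introduction}

Heat in a fusion plasma is conducted up to $10^{10}$ times faster along the magnetic field than across it \cite{chacon}. On a grid that is not aligned with the field, the discretization error of the parallel term acts as an additional cross-field conductivity. This effect is called pollution. When it prevents convergence uniformly in the anisotropy, it is a case of locking in the sense of Babu\v{s}ka and Suri \cite{babuska}. A widely used remedy is the symmetric scheme of G\"unter, Yu, Kr\"uger and Lackner \cite{gunter2005}, which stores the temperature at the nodes of a Cartesian grid and the heat flux at the cell centers. In their planar tests the error did not depend on the anisotropy up to ratios of $10^9$. Sharma and Hammett \cite{sharma} observed the same behavior, and finite element and fourth-order versions were given in \cite{gunter2007}.

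The question studied here is whether a linear scheme with a fixed stencil can behave in this way for all smooth closed field lines. The existing evidence is mixed. Van Es, Koren and de Blank \cite{vanes2014, vanes2016} investigated why the symmetric scheme is so accurate, and found numerically that its independence of the anisotropy is lost in some tests, including tilted elliptic flux surfaces. For straight field lines, Yang, Deluzet and Narski \cite{ydn} showed that its parallel truncation error is of fourth order on functions of the transverse coordinate. Locking of conforming finite elements for a constant direction was analyzed in \cite{babuska}. Methods designed to be uniform in the anisotropy rely on auxiliary unknowns and stabilization \cite{degond, narski, lozinski}, or on tracing field lines \cite{wang, muir}. To our knowledge, neither the true error of the symmetric scheme on curved closed field lines nor the general question had been settled. Writing $h$ for the mesh size and $1/\varepsilon$ for the anisotropy, we obtain:
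\begin{itemize}
    \item a barrier theorem: every consistent, nondegenerate periodic scheme locks for some smooth field with closed field lines;
    \item the exact pollution of the symmetric scheme of order $2r$:
    \begin{itemize}
        \item it is of order $h^{4r}/\varepsilon$ when an explicit circulation is nonzero,
        \item it is $O(h^M/\varepsilon)$ for every $M$ under a mirror symmetry;
    \end{itemize}
    \item a degenerate periodic scheme that converges uniformly in $\varepsilon$ for these fields.
\end{itemize}

The argument is organized as follows. Section~\ref{sec 2} introduces the model problem, and Section~\ref{sec 3} defines the class of schemes. Section~\ref{sec 4} proves the barrier. For fields that depend on one coordinate, static condensation reduces the scheme to a formal ordinary differential operator, and absence of locking forces its monodromy to have the eigenvalue one. By varying the lengths of three straight pieces of the field lines, we turn this condition into an irrational linear relation between logarithms of algebraic functions. A classical residue argument (cf.\ \cite{ax}) excludes such a relation. Section~\ref{sec 5} treats the symmetric scheme by comparing the discrete solution with a corrected interpolant. This technique goes back to Strang \cite{strang}; for second-order corrections on staggered Cartesian grids, see \cite{rui, yangchung}. Our corrections are obtained by integrating along the field lines. Section~\ref{sec 6} constructs the degenerate scheme by selective reduced integration \cite{malkus} and analyzes it with an interpolant of Fortin type \cite{fortin}. Section~\ref{sec 7} evaluates the circulation in two geometries.

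Table~\ref{tab: 1} places these results beside the closest earlier ones. Three features deserve mention. First, the barrier applies to arbitrary stencils and orders, so it cannot be overcome by tuning coefficients. Second, the estimate for the symmetric scheme does not follow from its truncation error, which for curved field lines is in general of order $h^2/\varepsilon$. Third, the same estimate accounts for both the successful and the unsuccessful tests: for elliptic flux surfaces, the orientation of the axes decides between the two.

\begin{table}[htbp]
    \centering
    \small
    \caption{Results on linear fixed-stencil schemes on non-aligned grids.}
    \label{tab: 1}
    \begin{tabular}{@{}llll@{}}
        \toprule
        Scheme & Field lines & Type of result & Dependence on $\varepsilon$ \\
        \midrule
        Conforming elements \cite{babuska} & straight & proof & locking \\
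        Symmetric \cite{gunter2005, sharma} & benchmarks & computation & none observed \\
        Symmetric \cite{vanes2014} & tilted ellipses & computation & observed \\
        Symmetric \cite{ydn} & straight & truncation error & $h^4/\varepsilon$ \\
        \midrule
        Any nondegenerate (Theorem~\ref{thm: barrier}) & closed & lower bound & locking \\
        Symmetric (Theorem~\ref{thm: symmetric}) & closed & two-sided bound & $\min\{1,h^4/\varepsilon\}$ \\
        Macroelement (Theorem~\ref{thm: macro}) & level sets of $\psi$ & upper bound & none \\
        \bottomrule
    \end{tabular}
\end{table}

\section{Model Problem and Notations} \label{sec 2}

This section fixes the equation and the grids.

Let $\T^2=(\R/\Z)^2$, with points $z=(x,y)$. The magnetic field is $B=(B_1,B_2)=(\psi_y,-\psi_x)$, where $\psi\in C^\infty(\R^2)$ has a periodic gradient. Since $B$ is divergence-free, the operator $D=B\cdot\nabla$ is skew-symmetric. Let $W=W(B)$ be a fixed positive smooth function of $B$. For $0<\varepsilon\le1$, consider
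\begin{equation} \label{eq: model}
    \varepsilon^{-1}Pu+Qu=f \quad\text{on }\T^2, \qquad Pu=-D(WDu), \qquad Qu=u-\Delta u.
\end{equation}
A function $U$ with $DU=0$ is called a \emph{flux function}. If $U$ is a flux function and $f=QU$, then $u=U$ solves \eqref{eq: model} for every $\varepsilon$.

\begin{remark}
In applications $W=(B_0^2+|B|^2)^{-1}$, where $B_0$ is a constant field normal to the plane. If $B_0=0$, only fields without zeros are admitted. The ratio of the two conductivities is $1+1/\varepsilon$, and the zeroth-order term corresponds to an implicit time step.
\end{remark}

Let $h=1/N$ with $N\in\mathbb{N}$, and fix points $\eta_1,\dots,\eta_n\in\R^2$, not necessarily distinct. A grid function is a vector $v=(v_1,\dots,v_n)$, where $v_i$ is defined on the nodes $h(\eta_i+\Z^2)$ in $\T^2$. Define
\begin{equation*}
    (v,w)_h=\frac{h^2}{n}\sum_{i=1}^n\ \sum_{z\in h(\eta_i+\Z^2)/\Z^2}v_i(z)w_i(z), \qquad \|v\|_h^2=(v,\bar v)_h.
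\end{equation*}
Let $\one=(1,\dots,1)^\tp$. A scalar function $\varphi$ is identified with $\varphi\one$ and with its nodal values.

The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $h$ and $\varepsilon$. For functions, $O(h^k)$ refers to the maximum norm, with the same convention on constants.

\section{Periodic Schemes for Anisotropic Diffusion} \label{sec 3}

We now specify the schemes to which the barrier applies and record a property of their symbols.

A \emph{periodic scheme} for $P$ is an operator of the form
\begin{equation} \label{eq: scheme}
    (P_hv)_i(z)=h^{-2}\sum_{j=1}^n\sum_{k\in S_{ij}}p_{ijk}(b_h(z))\,v_j(z+hk), \qquad
    b_h(z)=\Big(\int B(z+h\zeta)\,d\nu_l(\zeta)\Big)_{l=1}^L.
\end{equation}
Here $S_{ij}\subset\eta_j-\eta_i+\Z^2$ is finite, the $\nu_l$ are compactly supported probability measures, and the $p_{ijk}$ are smooth real functions. None of these depends on $h$, $\varepsilon$ or $B$. Thus the weights may depend in any smooth way on finitely many nearby point values, edge fluxes or cell means of the field.

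Formula \eqref{eq: scheme} makes sense at every $z\in\T^2$, so $P_h$ also acts on smooth vector functions. Its transposes with respect to $(\cdot,\cdot)_h$ and to the $L^2$ pairing are given by the same difference operator $P_h^\tp$. The scheme is \emph{consistent} if, for every admissible $B$ and every smooth scalar $\varphi$,
\begin{equation} \label{eq: consistency}
    P_h(\varphi\one)=O(1), \qquad P_h^\tp(\varphi\one)=O(1), \qquad \frac1n\one^\tp P_h(\varphi\one)\to P\varphi \quad\text{as }h\to0.
\end{equation}

For a constant field $B=(1,\beta)$, the weights are constants. Define the $n\times n$ matrices
\begin{equation*}
    \hat p(\xi;\beta)_{ij}=\sum_{k\in S_{ij}}p_{ijk}\,e^{k\cdot\xi}, \qquad p(\beta)=\hat p(0;\beta).
\end{equation*}
By \eqref{eq: consistency}, $p(\beta)\one=p(\beta)^\tp\one=0$. The scheme is \emph{nondegenerate} if $p(\beta)$ has rank $n-1$ for at least one real $\beta$. Otherwise, for every slope $\beta$, the operator $P_h$ annihilates a nonconstant grid function of period $h$ in both directions.

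\textbf{Discrete problem}: find a grid function $u_h$ such that
\begin{equation} \label{eq: discrete}
    \varepsilon^{-1}P_hu_h+Q_hu_h=f_h.
\end{equation}
For the barrier we require only that
\begin{equation} \label{eq: Q bounds}
    \|f_h\|_h\lesssim1, \qquad \|Q_h^\tp v\|_h\lesssim h^{-2}\|v\|_h, \qquad \|Q_h^\tp(\varphi\one)\|_h\lesssim1
\end{equation}
for all grid functions $v$ and each fixed smooth scalar $\varphi$.

\begin{remark}
Every scheme with one unknown per cell is nondegenerate. Hence all consistent linear finite difference and finite volume schemes of the form \eqref{eq: scheme} with $n=1$ are covered. So are continuous Lagrange elements of any degree on a periodic mesh, with a quadrature that is exact for constant fields. In that case $P_h$ is $n/h^2$ times the stiffness matrix. A null vector of $p(\beta)$ is a continuous periodic function with $v_x+\beta v_y=0$, which is constant when $\beta$ is irrational.
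\end{remark}

\begin{lemma} \label{lem: symbol}
If the scheme is consistent and $p(\beta)$ has rank $n-1$, then
\begin{equation*}
    \det\hat p(\xi;\beta)=\mathcal F_\beta(e^{\xi_1},e^{\xi_2})
\end{equation*}
for a nonzero Laurent polynomial $\mathcal F_\beta$.
\end{lemma}
\begin{proof}
Multiplying the $(i,j)$ entry by $e^{(\eta_i-\eta_j)\cdot\xi}$ does not change the determinant, and makes all exponents integer vectors. Hence the determinant is a Laurent polynomial in $e^{\xi_1}$ and $e^{\xi_2}$. Taylor expansion in \eqref{eq: consistency} for the constant field gives
\begin{equation*}
    \hat p\,\one=O(|\xi|^2), \qquad \one^\tp\hat p=O(|\xi|^2), \qquad \frac1n\one^\tp\hat p\,\one=-W(\xi_1+\beta\xi_2)^2+O(|\xi|^3).
\end{equation*}
The rank condition says that $p(\beta)$ is invertible on $\one^\perp$. In a basis adapted to $\C\one\oplus\one^\perp$ we obtain
\begin{equation*}
    \det\hat p((\xi_1,0);\beta)=-W\xi_1^2\det\big(p(\beta)|_{\one^\perp}\big)+O(|\xi_1|^3),
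\end{equation*}
which does not vanish identically.
\end{proof}

\section{Static Condensation and Locking Analysis} \label{sec 4}

In this section, $P_h$ is a consistent and nondegenerate periodic scheme, and we construct a field for which it locks.

Choose an open interval $I$ on which $p(\beta)$ has rank $n-1$, a rational number $\bar\beta\in I$, and an integer $N_0\ge1$ with $N_0\bar\beta\in\Z$. Put $\kappa=2\pi N_0$. A \emph{profile} is a smooth $1$-periodic function $\beta:\R\to I$ with mean $\bar\beta$. It defines
\begin{equation} \label{eq: slab}
    B=(1,\beta(x)), \qquad \psi=y-Y(x), \qquad Y(x)=\int_0^x\beta.
\end{equation}
Every field line closes after $N_0$ periods in $x$, and $e^{\ii\kappa\psi}$ is a smooth flux function on $\T^2$.

\subsection{Reduction to a Scalar Operator}

For a vector function $t(x)$, define $\cP_ht=e^{-\ii\kappa\psi}P_h(e^{\ii\kappa\psi}t)$. This is again a function of $x$ alone:
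\begin{equation} \label{eq: conjugated}
    (\cP_ht)_i(x)=h^{-2}\sum_{j,k}p_{ijk}(b_h(x))\,e^{\ii\kappa[hk_2-Y(x+hk_1)+Y(x)]}\,t_j(x+hk_1).
\end{equation}
Taylor expansion in $h$ gives a formal series $\cP=\sum_{l\ge-2}h^l\cP_l$ of matrix differential operators, with $\cP_{-2}=p(\beta(x))$. The coefficients of $\cP_l$ are \emph{local}: their values at $x$ are fixed smooth functions of finitely many derivatives of $\beta$ at $x$. Since $h^2\cP_ht(x)$ is smooth in $(h,x)$ up to $h=0$, the series is a uniform asymptotic expansion on smooth periodic functions. The transposed series is the expansion of
\begin{equation*}
    \cP_h^\tp g=e^{\ii\kappa\psi}P_h^\tp(e^{-\ii\kappa\psi}g).
\end{equation*}

Split $\cP$ into blocks $\cP^{00},\cP^{01},\cP^{10},\cP^{11}$ according to $\C^n=\C\one\oplus\one^\perp$. By \eqref{eq: consistency}, the first three blocks contain no negative powers of $h$, and
\begin{equation*}
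    \cP^{00}=A_0+O(h), \qquad A_0t=-(Wt')'.
\end{equation*}
Moreover, $\cP^{11}=h^{-2}(p(\beta(x))|_{\one^\perp}+O(h))$. A Neumann series therefore gives an inverse $(\cP^{11})^{-1}=O(h^2)$, which is again a formal series of differential operators with local coefficients. Define the condensed scalar operator
\begin{equation*}
    A=\cP^{00}-\cP^{01}(\cP^{11})^{-1}\cP^{10}=A_0+hA_1+h^2A_2+\cdots.
\end{equation*}
If $n=1$, then $A=\cP$. For scalar series $t$ and $g$, block elimination gives
\begin{align}
    \cP\mathbf t&=(At)\one, & \mathbf t&=t\one-(\cP^{11})^{-1}\cP^{10}(t\one), \label{eq: lift 1} \\
    \cP^\tp\mathbf g&=(A^\tp g)\one, & \mathbf g&=g\one-((\cP^{11})^{-1})^\tp(\cP^{01})^\tp(g\one). \label{eq: lift 2}
\end{align}

A \emph{formal solution} is a series $t=\sum_{l\ge0}h^lt_l(x)$ with smooth coefficients and $At=0$. Equivalently,
\begin{equation*}
    A_0t_l=-\sum_{j=1}^lA_jt_{l-j} \qquad\text{for all }l\ge0.
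\end{equation*}
Solving these second-order equations successively shows that $t$ is uniquely and $\C[[h]]$-linearly determined by arbitrary Cauchy data $(t,t')(x_0)\in\C[[h]]^2$. The \emph{transfer matrix} of $[x_0,x_1]$ maps the Cauchy data at $x_0$ to those at $x_1$. It is a $2\times2$ matrix over $\C[[h]]$, and transfer matrices of adjacent intervals multiply. By locality, it depends only on the restriction of $\beta$ to $[x_0,x_1]$, and it is unchanged when this piece of the profile is translated. Let $M$ be the transfer matrix of $[0,1]$, and put
\begin{equation*}
    \delta=\det(M-\mathrm{Id})\in\C[[h]].
\end{equation*}

\begin{lemma} \label{lem: test function}
Suppose $\delta\ne0$. Then there are an integer $m\ge1$, a number $\mu_m\ne0$, a smooth periodic scalar function $g_1$, and smooth periodic vector functions $\mathbf g_h$ such that
\begin{equation*}
    \mathbf g_h=(1+hg_1)\one+O(h^2), \qquad \cP_h^\tp\mathbf g_h=\mu_mh^m\one+O(h^{m+1}).
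\end{equation*}
\end{lemma}
\begin{proof}
On periodic functions $A_0$ is symmetric. Its kernel consists of the constants, and its range of the functions with zero mean. Hence we can construct recursively periodic series $t=1+O(h)$ and $g=1+O(h)$, and constants $\lambda,\mu\in h\C[[h]]$, such that
\begin{equation*}
    At=\lambda, \qquad A^\tp g=\mu.
\end{equation*}
Indeed, at each order the new coefficient of $\lambda$ or $\mu$ is chosen so that the right side has zero mean. Pairing these equations gives $\lambda\int_0^1g=\mu\int_0^1t$.

If $\mu=0$, then $\lambda=0$, and $t$ is a periodic formal solution. Its Cauchy data form a nonzero vector fixed by $M$, so $\delta=0$. Therefore $\mu=\mu_mh^m+\cdots$ with $m\ge1$ and $\mu_m\ne0$. Let $\mathbf g_h$ be the series $\mathbf g$ in \eqref{eq: lift 2}, truncated after the term $h^{m+2}$. Since $\cP^\tp$ starts with $h^{-2}$, the truncation changes $\cP^\tp\mathbf g=\mu\one$ only in the orders $m+1$ and higher.
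\end{proof}

\subsection{Profiles with Three Straight Pieces}

Let $\mathbb K=\C((h^{1/2}))$ be the field of formal Laurent series in $h^{1/2}$. The element $Z=e^{\ii\kappa h}$ of $\mathbb K$ is nonconstant, and hence transcendental over $\C$.

\begin{lemma} \label{lem: plateau}
Let $\beta_*\in I$. The transfer matrix of an interval of length $\ell$ on which $\beta\equiv\beta_*$ is $e^{\ell\Gamma}$, where $\Gamma$ is a matrix over $\C[[h]]$ that depends only on $\beta_*$ and is nilpotent modulo $h$. Its eigenvalues $\gamma^\pm$ belong to $h^{1/2}\C[[h^{1/2}]]$, and the elements
\begin{equation*}
    \Lambda^\pm=\exp\big(h(\gamma^\pm-\ii\kappa\beta_*)\big)\in\mathbb K
\end{equation*}
are algebraic over $\C(Z)$.
\end{lemma}
\begin{proof}
On such an interval $A$ has constant coefficients. The transfer matrices of this constant-coefficient operator form a one-parameter group, and each of their coefficients is smooth in $\ell$. Hence they equal $e^{\ell\Gamma}$, where $\Gamma$ is the derivative at $\ell=0$. Modulo $h$ the equation is $t''=0$, so
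\begin{equation*}
    \Gamma\equiv\begin{pmatrix}0&1\\0&0\end{pmatrix}\pmod h.
\end{equation*}
In particular, the exponential series converges in $\C[[h]]$. The trace and determinant of $\Gamma$ lie in $h\C[[h]]$, and the quadratic formula gives $\gamma^\pm\in h^{1/2}\C[[h^{1/2}]]$.

Let $\gamma$ be an eigenvalue, with a nonzero eigenvector $(v_1,v_2)$ over $\C[[h^{1/2}]]$. The formal solution with these Cauchy data satisfies $(t,t')=e^{\gamma x}(v_1,v_2)$. Thus $v_2=\gamma v_1$, so $v_1\ne0$ and $Ae^{\gamma x}=0$. By \eqref{eq: lift 1}, $\cP(e^{\gamma x}V)=0$ for a vector $V=\one+O(h^2)$ that does not depend on $x$. Formula \eqref{eq: conjugated} turns this into
\begin{equation*}
    \hat p(\xi;\beta_*)V=0, \qquad \xi=\big(h(\gamma-\ii\kappa\beta_*),\ \ii\kappa h\big).
\end{equation*}
By Lemma~\ref{lem: symbol}, $\mathcal F_{\beta_*}(e^{\xi_1},Z)=0$. Since $Z$ is transcendental, $\mathcal F_{\beta_*}(\cdot,Z)$ is a nonzero Laurent polynomial over $\C(Z)$, and the claim follows.
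\end{proof}

\begin{lemma} \label{lem: residue}
Let $\phi_1,\phi_2\in1+h^{1/2}\C[[h^{1/2}]]$ be algebraic over $\C(Z)$, with $\phi_1$ nonconstant. If $d_1\log\phi_1+d_2\log\phi_2=0$ for nonzero real numbers $d_1,d_2$, then $d_1/d_2$ is rational.
\end{lemma}
\begin{proof}
The field $\C(Z,\phi_1,\phi_2)$ is the field of meromorphic functions on a compact Riemann surface. The derivation $(\ii\kappa Z)^{-1}d/dh$ of $\mathbb K$ maps $Z$ to $1$. Differentiating minimal polynomials shows that it agrees with $d/dZ$ on this field. Hence
\begin{equation*}
    d_1\frac{d\phi_1}{\phi_1}+d_2\frac{d\phi_2}{\phi_2}=0
\end{equation*}
as meromorphic differentials. The nonconstant function $\phi_1$ has a zero on the surface. Taking the residue there gives $d_1\operatorname{ord}\phi_1+d_2\operatorname{ord}\phi_2=0$, where both orders are integers and the first is positive.
\end{proof}

\begin{lemma} \label{lem: profile}
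There is a profile for which $\delta\ne0$.
\end{lemma}
\begin{proof}
Choose $\beta_1<\beta_2<\beta_3$ in $I$ with $\beta_1<\bar\beta<\beta_3$, and put
\begin{equation*}
    (d_1,d_2,d_3)=(\beta_2-\beta_3,\ \beta_3-\beta_1,\ \beta_1-\beta_2).
\end{equation*}
We choose $\beta_2$ so that $d_1/d_2$ is irrational. Note that
\begin{equation} \label{eq: d relations}
    \sum_jd_j=0, \qquad \sum_jd_j\beta_j=0.
\end{equation}
Take a profile that equals $\beta_1,\beta_2,\beta_3$ on three successive intervals of lengths $\ell_1,\ell_2,\ell_3>0$, joined by three smooth transitions, with the first interval starting at $x=0$. The mean $\bar\beta$ is attained by making $\ell_2$ and the transitions short and adjusting $\ell_1-\ell_3$.

For small $|s|$, change the three lengths to $\ell_j+sd_j$ and translate the transitions accordingly. By \eqref{eq: d relations}, the period and the mean do not change, so we again obtain a profile. Lemma~\ref{lem: plateau} gives
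\begin{equation*}
    M(s)=M_3\,e^{(\ell_3+sd_3)\Gamma_3}\,M_2\,e^{(\ell_2+sd_2)\Gamma_2}\,M_1\,e^{(\ell_1+sd_1)\Gamma_1},
\end{equation*}
where $\Gamma_j$ corresponds to $\beta_j$, and the transfer matrices $M_j$ of the transitions do not depend on $s$. Every coefficient in $h$ of $M(s)$ is a polynomial in $s$, and
\begin{equation*}
    \delta(s)=1-\operatorname{tr}M(s)+\det M(s).
\end{equation*}

For the last term,
\begin{equation*}
    \det M(s)=e^{s\omega_0}\det M(0), \qquad \omega_0=\sum_jd_j(\gamma_j^++\gamma_j^-).
\end{equation*}
The trace is a linear combination, with coefficients independent of $s$, of the entries of
\begin{equation*}
    e^{sd_1\Gamma_1}\otimes e^{sd_2\Gamma_2}\otimes e^{sd_3\Gamma_3}=e^{s\mathbf\Gamma}.
\end{equation*}
Here $\mathbf\Gamma$ is the Kronecker sum of the matrices $d_j\Gamma_j$. Its eight eigenvalues are
\begin{equation*}
    \omega_\sigma=\sum_jd_j\gamma_j^{\sigma_j}, \qquad \sigma\in\{+,-\}^3.
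\end{equation*}
Put $\chi(X)=(X-\omega_0)\det(X\,\mathrm{Id}-\mathbf\Gamma)$. By the Cayley--Hamilton theorem, $\chi(d/ds)$ annihilates both $\operatorname{tr}M(s)$ and $\det M(s)$. Therefore
\begin{equation*}
    \chi(d/ds)\,\delta(s)=\chi(0)=-\omega_0\prod_\sigma\omega_\sigma.
\end{equation*}

Suppose that $\delta(s)=0$ for all small $s$. Then one of the nine factors on the right vanishes. If $\omega_\sigma=0$, put $\Lambda_j=\Lambda_j^{\sigma_j}$ and $\nu=1$. If $\omega_0=0$, put $\Lambda_j=\Lambda_j^+\Lambda_j^-$ and $\nu=2$. In both cases the $\Lambda_j$ are algebraic over $\C(Z)$, and
\begin{equation*}
    \log\Lambda_j=-\ii\nu\kappa\beta_jh+O(h^{3/2}), \qquad \sum_jd_j\log\Lambda_j=-\ii\nu\kappa h\sum_jd_j\beta_j=0.
\end{equation*}
Since $\sum_jd_j=0$, it follows that
\begin{equation*}
    d_1\log(\Lambda_1/\Lambda_3)+d_2\log(\Lambda_2/\Lambda_3)=0.
\end{equation*}
The quotient $\Lambda_1/\Lambda_3$ is nonconstant because $\beta_1\ne\beta_3$. Lemma~\ref{lem: residue} now makes $d_1/d_2$ rational, a contradiction.
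\end{proof}

We can now state and prove the barrier.

\begin{theorem} \label{thm: barrier}
Let $P_h$ be a consistent and nondegenerate periodic scheme. There exist a smooth field $B$ without zeros whose field lines are all closed, a smooth flux function $u$, and an integer $m\ge1$ with the following property. Let $f=Qu$, so that $u$ solves \eqref{eq: model} for every $\varepsilon$, and let $Q_h$ and $f_h$ satisfy \eqref{eq: Q bounds}. Then every solution $u_h$ of \eqref{eq: discrete} satisfies
\begin{equation*}
    \|u-u_h\|_h\ge\frac12-C\Big(h+\frac{\varepsilon}{h^m}\Big),
\end{equation*}
where $C$ is independent of $h$ and $\varepsilon$. In particular, $u_h$ does not converge to $u$ when $h\to0$ and $\varepsilon=o(h^m)$.
\end{theorem}
\begin{proof}
Take the field \eqref{eq: slab} with the profile of Lemma~\ref{lem: profile}, and let $u=\cos(\kappa\psi)$. With $\mathbf g_h$ from Lemma~\ref{lem: test function}, put $\varphi_h=e^{-\ii\kappa\psi}\mathbf g_h$. That lemma and \eqref{eq: Q bounds} give
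\begin{equation*}
    P_h^\tp\varphi_h=\mu_mh^me^{-\ii\kappa\psi}\one+O(h^{m+1}), \qquad \|\varphi_h\|_h+\|Q_h^\tp\varphi_h\|_h\lesssim1.
\end{equation*}
Testing \eqref{eq: discrete} with $\varepsilon h^{-m}\varphi_h$ yields
\begin{equation} \label{eq: lost mode}
    |(u_h,e^{-\ii\kappa\psi})_h|\lesssim(h+\varepsilon h^{-m})(1+\|u_h\|_h).
\end{equation}
By enlarging $C$, we may assume $N>2N_0$. The nodal values of $e^{-2\ii\kappa\psi}$ then sum to zero along each vertical grid line, so $(u,e^{-\ii\kappa\psi})_h=1/2$.

If $\|u-u_h\|_h\ge1/2$, there is nothing to prove. Otherwise $\|u_h\|_h\le3/2$, and the claim follows from \eqref{eq: lost mode} and $\|u-u_h\|_h\ge|(u-u_h,e^{-\ii\kappa\psi})_h|$.
\end{proof}

\begin{remark}
The proof uses neither stability nor unique solvability of \eqref{eq: discrete}. The field and the source are independent of $h$ and $\varepsilon$.
\end{remark}

\section{Error Analysis of the Symmetric Scheme} \label{sec 5}

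In this section, we determine the pollution of the symmetric scheme and of its higher-order analogues for general closed field lines.

Take $n=1$, with nodes $h\Z^2$ and cell centers $h(\Z+\frac12)^2$, and use the inner product $h^2\sum$ on both sets. Fix $r\ge1$. At a cell center $z$, let $\nabla_hv(z)$ be the gradient of the polynomial of degree $2r-1$ in each variable that interpolates $v$ on the $2r\times2r$ block of nodes centered at $z$. Define
\begin{equation*}
    D_h=B\cdot\nabla_h, \qquad P_h=D_h^\tp WD_h,
\end{equation*}
with $B$ and $W$ evaluated at the cell centers. Let $Q_h$ be any symmetric operator such that
\begin{equation*}
    Q_h\ge\mathrm{Id}, \qquad \|Q_h\varphi-Q\varphi\|_h\lesssim h^{2r}\|\varphi\|_{C^{2r+2}},
\end{equation*}
and write $\|v\|_Q^2=(Q_hv,v)_h$.

\textbf{Symmetric scheme}: find $u_h$ such that, at all nodes,
\begin{equation} \label{eq: symmetric}
    \varepsilon^{-1}P_hu_h+Q_hu_h=f.
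\end{equation}
The matrix is positive definite. For $r=1$ and $Q_h=\mathrm{Id}+\nabla_h^\tp\nabla_h$, this is the scheme of \cite{gunter2005}.

We make two assumptions.
\begin{itemize}
    \item[(H)] The open set $\Omega\subset\T^2$ is a union of field lines. There is a smooth function $\tau>0$ on $\Omega$ with $D\tau=0$, such that the flow $\Phi_t$ of $\tau B$ on $\Omega$ satisfies $\Phi_1=\mathrm{id}$.
    \item[(R)] The solution of \eqref{eq: model} has the form $u=U+\varepsilon v$, where $DU=0$ and the functions $U,v$ are bounded in every $C^k(\T^2)$ uniformly in $\varepsilon$. The gradient of $U$ is supported in a fixed compact union of field lines $\Omega_0\subset\Omega$.
\end{itemize}

\begin{remark}
Assumption (H) says that $\Omega$ consists of closed field lines, possibly with their centers, and that $\tau$ is a period. Assumption (R) holds with $v=0$ when $f=QU$ for a fixed flux function $U$ whose gradient is supported in $\Omega_0$. Appendix~\ref{sec: appendix} shows that it holds for every smooth $f$ when closed field lines foliate the torus.
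\end{remark}

Write $\langle\varphi\rangle=\int_0^1\varphi\circ\Phi_t\,dt$. The quantity that governs the error is the circulation
\begin{equation} \label{eq: circulation}
    \mathcal C_U(z)=\oint\partial_x^{2r+1}U\,dx+\partial_y^{2r+1}U\,dy=\tau\big\langle B_1\partial_x^{2r+1}U+B_2\partial_y^{2r+1}U\big\rangle(z),
\end{equation}
taken along the curve $t\mapsto\Phi_t(z)$, $0\le t\le1$.

We call the field \emph{mirror symmetric} if there is a reflection $R$ in a line parallel to a grid axis or a grid diagonal that maps each field line in $\Omega$ onto itself and satisfies $B(Rz)=-R'B(z)$ on $\Omega$. Here $R'$ is the linear part of $R$.

For smooth $\varphi$, the formulas for $D_h\varphi$ and $D_h^\tp\varphi$ define smooth functions on all of $\T^2$.

\begin{lemma} \label{lem: expansion}
There are differential operators $L_j$, which annihilate constants, such that for every $J\ge0$,
\begin{equation*}
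    D_h\varphi=D\varphi+\sum_{j=0}^Jh^{2r+2j}L_j\varphi+O(h^{2r+2J+2}), \qquad D_h^\tp\varphi=-D\varphi+O(h^{2r}).
\end{equation*}
The remainders are bounded in every $C^k$ in terms of finitely many derivatives of $\varphi$. Moreover, for a constant $\alpha\ne0$,
\begin{equation} \label{eq: L0}
    L_0\varphi=\alpha D(\partial_x^{2r}+\partial_y^{2r})\varphi-\frac{2r\alpha}{2r+1}\big(B_1\partial_x^{2r+1}\varphi+B_2\partial_y^{2r+1}\varphi\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal I$ denote interpolation in one variable at the points $\pm(j-\frac12)h$, $1\le j\le r$. The nodal polynomial is even. Newton's remainder formula therefore gives
\begin{align*}
    \mathcal I\varphi(0)&=\varphi(0)+\alpha h^{2r}\varphi^{(2r)}(0)+\cdots, \\
    (\mathcal I\varphi)'(0)&=\varphi'(0)+\frac{\alpha}{2r+1}h^{2r}\varphi^{(2r+1)}(0)+\cdots,
\end{align*}
where $\alpha=(-1)^{r+1}\prod_{j=1}^r(j-\frac12)^2/(2r)!$. Both expansions are even in $h$. Taking tensor products, the first component of $\nabla_h\varphi$ is
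\begin{equation*}
    \varphi_x+\alpha h^{2r}\Big(\frac{\partial_x^{2r+1}\varphi}{2r+1}+\partial_x\partial_y^{2r}\varphi\Big)+\cdots,
\end{equation*}
and the second is obtained by exchanging $x$ and $y$. This proves the expansion of $D_h$ and \eqref{eq: L0}. The stencil of $\nabla_h$ is antisymmetric, so $D_h^\tp\varphi=-\nabla_h\cdot(B\varphi)$. Since $\nabla\cdot B=0$, the remaining claim follows.
\end{proof}

\begin{lemma} \label{lem: splitting}
Every smooth $\varphi$ supported in $\Omega_0$ can be written as
\begin{equation*}
    \varphi=Dc+\frac gW, \qquad g=\frac{\langle\varphi\rangle}{\langle1/W\rangle}, \qquad Dg=0,
\end{equation*}
where $c$ and $g$ are supported in $\Omega_0$ and $\|c\|_{C^k}+\|g\|_{C^k}\lesssim\|\varphi\|_{C^k}$ for each $k$.
\end{lemma}
\begin{proof}
The function $w=\varphi-g/W$ satisfies $\langle w\rangle=0$. Put $c=\tau\int_0^1t\,w\circ\Phi_t\,dt$. Since $D\tau=0$, integration by parts gives
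\begin{equation*}
    Dc=\int_0^1t\,\frac{d}{dt}(w\circ\Phi_t)\,dt=w-\langle w\rangle=w.
\end{equation*}
The supports and bounds follow from these formulas.
\end{proof}

\begin{lemma} \label{lem: auxiliary}
For every $J\ge0$ there are functions $c_j,g_j$, $0\le j\le J$, bounded in every $C^k$ uniformly in $\varepsilon$, such that $Dg_j=0$ and the auxiliary function
\begin{equation*}
    \tilde U_h=U-\sum_{j=0}^Jh^{2r+2j}c_j
\end{equation*}
satisfies
\begin{equation} \label{eq: auxiliary}
    WD_h\tilde U_h=\sum_{j=0}^Jh^{2r+2j}g_j+O(h^{2r+2J+2}) \quad\text{in }C^1.
\end{equation}
Moreover,
\begin{equation} \label{eq: g0}
    L_0U=Dc_0+\frac{g_0}W, \qquad g_0=-\frac{2r\alpha}{2r+1}\cdot\frac{\mathcal C_U}{\tau\langle1/W\rangle}.
\end{equation}
If the field is mirror symmetric, the $c_j$ can be chosen so that all $g_j$ vanish.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem: expansion}, the coefficient of $h^{2r+2j}$ in $D_h\tilde U_h$ is $\varphi_j-Dc_j$, where
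\begin{equation*}
    \varphi_j=L_jU-\sum_{l+i=j-r}L_lc_i.
\end{equation*}
This function involves only the $c_i$ with $i<j$, and by induction it is supported in $\Omega_0$. Define $c_j$ and $g_j$ by applying Lemma~\ref{lem: splitting} to $\varphi_j$. This proves \eqref{eq: auxiliary}. Averages of functions of the form $D\varphi$ vanish, so \eqref{eq: L0} and \eqref{eq: circulation} give \eqref{eq: g0}.

Suppose the field is mirror symmetric, and call a function even or odd according to its behavior under $R$. The stencil is invariant under $R'$, so $\nabla_h(\varphi\circ R)=R'(\nabla_h\varphi)\circ R$. Consequently,
\begin{equation*}
    D_h(\varphi\circ R)=-(D_h\varphi)\circ R \quad\text{on }\Omega.
\end{equation*}
Thus $D$ and all $L_j$ map even functions to odd functions. Flux functions are even on $\Omega$, because $R$ preserves each field line. In particular $U$ and $\tau$ are even, and $R\circ\Phi_t=\Phi_{-t}\circ R$.

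If $\varphi_j$ is odd, then $\langle\varphi_j\rangle$ is both odd and a flux function, so it vanishes and $g_j=0$. The identity $Dc_j=\varphi_j$ remains true when $c_j$ is replaced by its even part. By induction, all $c_j$ are even, all $\varphi_j$ are odd, and all $g_j$ vanish.
\end{proof}

These lemmas lead to the following error estimates.

\begin{theorem} \label{thm: symmetric}
Assume (H) and (R), and let $u_h$ solve \eqref{eq: symmetric}.
\begin{itemize}
    \item[(a)] The error satisfies
    \begin{equation*}
        \|u-u_h\|_h\le\|u-u_h\|_Q\lesssim h^{2r}+\min\{1,h^{4r}/\varepsilon\}.
    \end{equation*}
    \item[(b)] If $\|\mathcal C_U\|_{L^2(\Omega)}\ge a>0$, then, with a constant that also depends on $a$,
    \begin{equation*}
        \min\{1,h^{4r}/\varepsilon\}\lesssim\|u-u_h\|_h+h^{2r}.
    \end{equation*}
    \item[(c)] If the field is mirror symmetric, then $\|u-u_h\|_Q\lesssim h^{2r}+h^M/\varepsilon$ for every fixed $M$.
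    \item[(d)] If $\varepsilon$ is replaced by $\varepsilon'=\max\{\varepsilon,h^{2r}\}$ in \eqref{eq: symmetric}, with the same $f$, then the resulting solution satisfies $\|u-u_h\|_Q\lesssim h^{2r}$.
\end{itemize}
\end{theorem}
\begin{proof}
By (R), $f=Pv+Qu$ is uniformly bounded. Since $P_h\ge0$ and $Q_h\ge\mathrm{Id}$, every grid function $w$ satisfies
\begin{equation} \label{eq: stability}
    \|w\|_h\le\|w\|_Q\le\|\varepsilon^{-1}P_hw+Q_hw\|_h.
\end{equation}
Also, $\|\varphi\|_Q\lesssim\|\varphi\|_{C^{2r+2}}$ for smooth $\varphi$.

\emph{Upper bounds.} Take $J\ge r-1$ in Lemma~\ref{lem: auxiliary}. Since $Dg_j=0$, Lemma~\ref{lem: expansion} gives $D_h^\tp g_j=O(h^{2r})$. The operator $D_h^\tp$ is uniformly bounded from $C^1$ to $C^0$, so \eqref{eq: auxiliary} implies
\begin{equation*}
    P_h\tilde U_h=O(h^{4r}).
\end{equation*}
Put $\tilde u_h=\tilde U_h+\varepsilon v$. Then
\begin{equation*}
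    \|\tilde u_h-u\|_Q\lesssim h^{2r}, \qquad P_hv=Pv+O(h^{2r}), \qquad \|Q_h\tilde u_h-Qu\|_h\lesssim h^{2r}.
\end{equation*}
Applying \eqref{eq: stability} to $\tilde u_h-u_h$, we obtain
\begin{equation} \label{eq: upper}
    \|u-u_h\|_Q\lesssim h^{2r}+\varepsilon^{-1}\|P_h\tilde U_h\|_h.
\end{equation}
Applying it to $u_h$ gives $\|u_h\|_Q\lesssim1$. This proves (a).

In the mirror symmetric case $P_h\tilde U_h=O(h^{2r+2J+2})$ with $J$ arbitrary, and \eqref{eq: upper} proves (c). For (d), use $\tilde u_h=\tilde U_h+\varepsilon'v$. Since $0\le\varepsilon'-\varepsilon\le h^{2r}$, the same calculation gives \eqref{eq: upper} with $\varepsilon'$ in place of $\varepsilon$, and $h^{4r}/\varepsilon'\le h^{2r}$.

\emph{Lower bound.} Assertion (b) is trivial if $\varepsilon\ge h^{2r}$, or if $h$ is bounded below. We therefore assume that $\varepsilon<h^{2r}$ and that $h$ is small. Put $e=u-u_h$ and $q=\varepsilon^{-1}D_hu_h$. The scheme gives
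\begin{equation*}
    D_h^\tp(Wq)=Q_he+Pv+(Qu-Q_hu).
\end{equation*}
Pair this with $u_h=u-e$, which is bounded in $\|\cdot\|_h$:
\begin{equation*}
    \varepsilon(Wq,q)_h=(e,Q_hu)_h-\|e\|_Q^2+(Pv,u)_h-(Pv,e)_h+O(h^{2r}).
\end{equation*}
Grid sums of smooth periodic functions approximate their integrals to every order. Hence
\begin{equation*}
    (Pv,u)_h=\varepsilon\int_{\T^2}W(Dv)^2+O(h^{2r})=O(h^{2r}),
\end{equation*}
and it follows that
\begin{equation} \label{eq: flux bound}
    \varepsilon\|q\|_h^2\lesssim\|e\|_h+h^{2r}.
\end{equation}

Next, pair $\varepsilon q=D_hU+\varepsilon D_hv-D_he$ with $g_0$. By \eqref{eq: g0} and $Dg_0=0$,
\begin{equation*}
    \int_{\T^2}g_0L_0U=\int_{\T^2}\frac{g_0^2}W\ge c\,a^2
\end{equation*}
for a constant $c>0$. Using $D_hU=h^{2r}L_0U+O(h^{2r+2})$ and $D_h^\tp g_0=O(h^{2r})$, we obtain
\begin{equation*}
    \varepsilon(q,g_0)_h\ge h^{2r}\big(c\,a^2-Ch^2-C\|e\|_h\big).
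\end{equation*}
If $C\|e\|_h\ge ca^2/4$, then (b) holds. Otherwise, for small $h$, the right side is at least $ca^2h^{2r}/2$. Together with \eqref{eq: flux bound}, this gives
\begin{equation*}
    h^{4r}\lesssim\varepsilon^2\|q\|_h^2\lesssim\varepsilon\big(\|e\|_h+h^{2r}\big),
\end{equation*}
which proves (b).
\end{proof}

\begin{remark}
For this scheme, part (a) shows that the exponent in Theorem~\ref{thm: barrier} must satisfy $m\ge4r$. Wider stencils can thus postpone locking to any power of $h$. Part (d) does not contradict the barrier, because the capped scheme is not linear in $1/\varepsilon$. The cap plays a role similar to that of the mesh-dependent stabilization in \cite{narski, lozinski}.
\end{remark}

\section{A Degenerate Scheme without Locking} \label{sec 6}

We next show that nondegeneracy cannot be dropped from Theorem~\ref{thm: barrier}.

Let $N$ be even, and split every grid square along a diagonal of fixed orientation. Let $V_h$ be the space of continuous periodic piecewise linear functions, and let $I_h$ denote nodal interpolation. The field
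\begin{equation*}
    B_h=(\partial_yI_h\psi,\,-\partial_xI_h\psi)
\end{equation*}
is piecewise constant and divergence-free, and $B_h=B+O(h)$. Group the squares into macroelements $K$ of side $2h$. Let $W_K$ be the value of $W$ at the center of $K$, and put
\begin{equation*}
    D_Kw=\frac1{|K|}\int_KB_h\cdot\nabla w.
\end{equation*}

\textbf{Macroelement scheme}: find $u_h\in V_h$ such that
\begin{equation} \label{eq: macro}
    \varepsilon^{-1}\sum_K|K|\,W_K\,D_Ku_h\,D_Kw+(u_h,w)_{H^1}=\int_{\T^2}fw, \qquad\forall w\in V_h.
\end{equation}

The parallel part is a periodic scheme with mesh parameter $2h$ and $n=4$, since $B_h$ is determined by edge means of $B$. It is symmetric and consistent. Indeed, $D_KI_h\varphi=D\varphi+O(h)$ on $K$, and $\sum_K|K|D_Kw=0$ for all $w\in V_h$; these two facts give \eqref{eq: consistency}. It is degenerate, because $D_Kw=0$ when $B$ is constant and $w$ has period $2h$ in both directions.

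\begin{lemma} \label{lem: fortin}
Let $U=F(\psi)$ be periodic, with $\|F\|_{C^2(\R)}\lesssim1$. There is $\tilde U_h\in V_h$ such that $D_K\tilde U_h=0$ for all $K$ and $\|U-\tilde U_h\|_{H^1}\lesssim h$.
\end{lemma}
\begin{proof}
By the divergence theorem,
\begin{equation*}
    |K|D_Kw=\oint_{\partial K}w\,d(I_h\psi).
\end{equation*}
Let $E$ be an oriented side of a macroelement, and let $s_-,s_0,s_+$ be the values of $\psi$ at its initial point, midpoint and endpoint. Define
\begin{equation*}
    \rho(s)=\int_{s_0}^sF-\frac{s-s_0}2\big(F(s)+F(s_0)\big), \qquad c_E=2\,\frac{\rho(s_+)-\rho(s_-)}{s_+-s_-},
\end{equation*}
with $c_E=0$ if $s_+=s_-$. The number $c_E$ does not depend on the orientation, and it is periodic because $U$ is. Since
\begin{equation*}
    2\rho'(s)=F(s)-F(s_0)-(s-s_0)F'(s),
\end{equation*}
the mean value theorem gives $|c_E|\lesssim h^2$.

Obtain $\tilde U_h$ from $I_hU$ by adding $c_E$ to the nodal value at the midpoint of each side $E$. Then $\|\tilde U_h-I_hU\|_{H^1}\lesssim h$. The trapezoidal rule is exact on each half of $E$, so
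\begin{align*}
    \int_E\tilde U_h\,d(I_h\psi)&=\frac{s_0-s_-}2\big(F(s_-)+F(s_0)\big)+\frac{s_+-s_0}2\big(F(s_0)+F(s_+)\big)+\frac{s_+-s_-}2c_E \\
    &=\int_{s_-}^{s_+}F.
\end{align*}
The sum of these integrals over the four sides of $K$ vanishes.
\end{proof}

\begin{theorem} \label{thm: macro}
Suppose that the solution of \eqref{eq: model} has the form $u=F(\psi)+\varepsilon v$, where $v$ is periodic and $\|F\|_{C^2(\R)}+\|v\|_{C^2(\T^2)}\lesssim1$. Then the solution of \eqref{eq: macro} satisfies
\begin{equation*}
    \|u-u_h\|_{H^1}\lesssim h.
\end{equation*}
\end{theorem}
\begin{proof}
Put $\tilde u_h=\tilde U_h+\varepsilon I_hv$, with $\tilde U_h$ from Lemma~\ref{lem: fortin}. Then $\|u-\tilde u_h\|_{H^1}\lesssim h$ and $\varepsilon^{-1}D_K\tilde u_h=D_KI_hv$. Since $f=Pv+Qu$, the residual of $\tilde u_h$ in \eqref{eq: macro} equals
\begin{equation*}
    \sum_K\int_K\big[W_K(D_KI_hv)B_h-W(Dv)B\big]\cdot\nabla w+(\tilde u_h-u,w)_{H^1}.
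\end{equation*}
The expression in brackets is $O(h)$, so the residual is $O(h)\|w\|_{H^1}$. The bilinear form in \eqref{eq: macro} dominates the $H^1$ inner product. Taking $w=\tilde u_h-u_h$ completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm: macro} applies to every field and solution constructed in the proof of Theorem~\ref{thm: barrier}. It places no restriction on the critical points of $\psi$.
\end{remark}

\section{Examples} \label{sec 7}

We evaluate the circulation \eqref{eq: circulation} in closed form. In both examples $u=U$ and $f=QU$.

\subsection{Elliptic Flux Surfaces}

Let $r=1$. Suppose that, near the origin,
\begin{equation*}
    \psi=\tfrac12(a_1x^2+2a_0xy+a_2y^2), \qquad a_1>0, \quad d=a_1a_2-a_0^2>0.
\end{equation*}
Then (H) holds on a small ellipse $\Omega=\{\psi<s_1\}$, with $\tau=2\pi/\sqrt d$. Let $U=F(\psi)$ in $\Omega$, where $F$ is smooth on $[0,s_1]$ and constant near $s_1$, and extend $U$ by this constant. We have
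\begin{equation*}
    U_{xxx}=F'''\psi_x^3+3a_1F''\psi_x, \qquad U_{yyy}=F'''\psi_y^3+3a_2F''\psi_y.
\end{equation*}
The ellipse $E_s=\{\psi<s\}$ has area $|E_s|=2\pi s/\sqrt d$, and
\begin{equation*}
    \int_{E_s}\psi_x^2=\frac{a_1s}2|E_s|, \qquad \int_{E_s}\psi_y^2=\frac{a_2s}2|E_s|.
\end{equation*}
The field lines run clockwise. On the line $\psi=s$, Green's formula therefore gives
\begin{equation*}
    \mathcal C_U=3a_0(a_1-a_2)|E_s|\Big(F''+\frac s2F'''\Big)=\frac{3\pi a_0(a_1-a_2)}{\sqrt d}\,\big(s^2F''(s)\big)'.
\end{equation*}

If $a_0(a_1-a_2)\ne0$, the circulation vanishes identically only when $F$ is affine, and hence constant. Thus every nonconstant $U$ of this form suffers pollution of exact order $\min\{1,h^4/\varepsilon\}$, up to the usual $O(h^2)$ error. If $a_0=0$ or $a_1=a_2$, the axes of the ellipses are parallel to the grid axes or to the diagonals. The field is then mirror symmetric, and the error is $O(h^2+h^M/\varepsilon)$ for every $M$.

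This dichotomy agrees with the observations in \cite{vanes2014}. The flux surfaces of the benchmark $\psi=\cos\pi x\cos\pi y$ from \cite{sovinec}, used in \cite{sharma}, are also mirror symmetric. That benchmark has Dirichlet conditions on a separatrix, which are outside the present hypotheses.

\subsection{Wavy Field Lines}

Let $B=(1,\beta(x))$ with $\int_0^1\beta=0$, and let $U=F(\psi)$ with $F$ periodic. Here $\Omega=\T^2$ and $\tau=1$. For $r=1$,
\begin{equation*}
    U_{xxx}=-\beta^3F'''+3\beta\beta'F''-\beta''F', \qquad U_{yyy}=F''',
\end{equation*}
and hence
\begin{equation*}
    \mathcal C_U=-F'''(\psi)\int_0^1\beta^3\,dx.
\end{equation*}
For general $r$, the circulation is $-F^{(2r+1)}(\psi)\int_0^1\beta^{2r+1}\,dx$ plus a combination of lower derivatives of $F$ with constant coefficients. If this integral is nonzero, then $\mathcal C_U\not\equiv0$ for $F(s)=\cos(2\pi ks)$ and all large integers $k$. So Theorem~\ref{thm: symmetric}(a) is sharp for every $r$.

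\section{Conclusion}

Pollution across closed field lines cannot be eliminated by a consistent linear scheme with a fixed stencil on a periodic mesh, unless the scheme has spurious null modes with the period of the mesh. The symmetric scheme of order $2r$ reduces the pollution to $h^{4r}/\varepsilon$. This order is exact when the circulation \eqref{eq: circulation} is nonzero, while a mirror symmetry hides the effect to all orders in $h$. Uniform convergence is recovered by capping the parallel conductivity, or by using a degenerate scheme.

The barrier is proved with field lines that wind around the torus, and it does not cover nonlinear limiters or stencils that follow the field lines. The error estimates assume uniformly smooth solutions, which excludes layers at separatrices.

\appendix

\section{Uniform Regularity} \label{sec: appendix}

Suppose that (H) holds with $\Omega=\T^2$, and that there are global smooth coordinates $(\theta,s)\in(\R/\Z)^2$ in which $\tau B=\partial_\theta$. We prove (R) for every fixed smooth $f$.

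In these coordinates, \eqref{eq: model} becomes
\begin{equation*}
    -\varepsilon^{-1}(a\,u_\theta)_\theta-\nabla\cdot(\mathsf A\nabla u)+\mathsf Ju=\mathsf Jf,
\end{equation*}
where $a$ and $\mathsf J$ are smooth and positive, and $\mathsf A$ is smooth and positive definite. These coefficients do not depend on $\varepsilon$, and $u$ is smooth by ellipticity. Put
\begin{equation*}
    E_k^2=\sum_{|\mathbf k|\le k}\big(\varepsilon^{-1}\|\partial^{\mathbf k}u_\theta\|_{L^2}^2+\|\partial^{\mathbf k}u\|_{H^1}^2\big), \qquad E_{-1}=0.
\end{equation*}
Apply $\partial^{\mathbf k}$ to the equation and test with $\partial^{\mathbf k}u$. Every term in which a derivative falls on a coefficient is bounded by $CE_{k-1}E_k$. Hence $E_k\lesssim E_{k-1}+\|f\|_{H^k}$, and $u$ is bounded in every Sobolev space uniformly in $\varepsilon$.

The function $w=\varepsilon^{-1}a\,u_\theta$ satisfies
\begin{equation*}
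    w_\theta=\mathsf J(Qu-f), \qquad \int_0^1\frac wa\,d\theta=0.
\end{equation*}
The first identity bounds $w-\langle w\rangle$ in every Sobolev space, and the second then bounds $\langle w\rangle$. Finally, put $U=\langle u\rangle$ and $v=(u-U)/\varepsilon$. Then $DU=0$, $v_\theta=w/a$ and $\langle v\rangle=0$. Thus $U$ and $v$ are uniformly bounded in every $C^k$, which is (R) with $\Omega_0=\T^2$.

\end{document}
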